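# Room Size and the Complexity of the Roommate Diversity Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the roommate diversity problem, $n$ red and blue agents are split into rooms of size $s$, and each agent cares only about the number of red agents in her room. Boehmer and Elkind showed that the existence of stable and envy-free outcomes is fixed-parameter tractable in $s$, with running times doubly exponential in $s$. We give combinatorial algorithms that take time $2^{O(s\log s)}n$ for (strong) core stability and envy-freeness, and $2^{O(s^2)}n$ for (strong) exchange stability. We also show that Pareto optimality is fixed-parameter tractable. Under the Satisfiability Hypothesis, the powers of $s$ in these exponents are optimal. Our reductions show that deciding whether an exchange stable outcome exists is NP-complete, even for strict preferences. In contrast, for dichotomous preferences such an outcome always exists and can be found in polynomial time.

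## 1 Introduction

Dana organizes a summer school and has to split its participants into teams of equal size. Each participant is a mathematician or a programmer, and each has an opinion on how many mathematicians a good team contains. Dana fears two kinds of trouble: a group that walks out to form its own team, and two participants who trade places behind her back. The school is large, but the teams are small. How much does this help her?

Dana faces the *roommate diversity problem* of Boehmer and Elkind [2]. Their main positive result is that the existence of (strongly) core stable, (strongly) exchange stable and envy-free outcomes is fixed-parameter tractable in the room size $s$. Their algorithms solve integer programs with exponentially many variables, so the resulting bounds are doubly exponential in $s$. They asked for combinatorial algorithms, and whether Pareto optimality is also fixed-parameter tractable.

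We answer both questions and determine the dependence on $s$ up to a factor $s^{o(1)}$ in the exponent. It turns out that Dana's second worry is harder to handle than her first.

| Solution concept | Time | Time for strict preferences | Room size encoding a 3-SAT formula of size $N$ |
|---|---|---|---|
| Core | $2^{O(s\log s)}n$ (7.3) | same | $O(N/\log N)$ (3.1) |
| Strong core | $2^{O(s\log s)}n$ (7.5) | $2^{O(s)}n$ (7.5) | $O(N)$ (3.2) |
| (Strong) exchange | $2^{O(s^2)}n$ (7.4) | same | $O(\sqrt N)$ (4.2) |
| (Same-type) envy-free | $2^{O(s\log s)}n$ (7.5) | $2^{O(s)}n$ (7.5) | $O(N)$ (6.1) |
| Pareto | $2^{O(s\log s)}n^2$ (7.6) | polynomial (5.2) | $O(N)$ (5.1) |

*Table 1. Time to find an outcome with the given property or to report that none exists. Theorem numbers are in brackets.*

***Our Contribution.*** Our main result is the following. The Satisfiability Hypothesis (SH) is recalled in Section 2.

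**Theorem 1.1.** *The running times in Table 1 are achieved by deterministic algorithms that do not use integer programming. Under SH, for every $\varepsilon>0$,*

1. *the existence of a (strongly) exchange stable outcome cannot be decided in time $2^{O(s^{2-\varepsilon})}n^{O(1)}$, and*
2. *none of the other problems in Table 1 can be solved, for unrestricted preferences, in time $2^{O(s^{1-\varepsilon})}n^{O(1)}$.*

The lower bounds follow directly from the polynomial-time reductions in the last column, which need no hypothesis. For (same-type) envy-freeness with strict preferences we obtain more: time $2^{\Theta(s)}$ is optimal unless FPT = W[1].

We also settle every open entry in the overview table of [2]:

- Exchange stability and strong exchange stability are NP-complete for strict preferences (Theorem 4.2).
- Every instance with dichotomous preferences has an exchange stable outcome, computable in polynomial time (Theorem 4.1).
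- For strict preferences, a Pareto optimal outcome can be found in polynomial time (Theorem 5.2).

Finally, we confirm the conjecture of [2] that same-type envy-freeness is NP-hard (Theorem 6.1).

***Related Work.*** Diversity preferences were introduced for hedonic games by Bredereck, Elkind and Igarashi [3]. Ganian et al. [7] studied the parameterized complexity of Nash and individual stability in those games. In the roommate model, Ge and Itoh [8] studied popularity. We know of no earlier improvement on the running times of [2].

The hardness proofs for stability in [2] start from anonymous hedonic games [1] and give rooms as large as the original game. We reuse three devices from [2]: a large supply of blue agents, guessing which kinds of rooms occur, and the termination of same-type swaps. Our core reduction compresses constraints with Lindström's detecting matrices [11], following Knop, Pilipczuk and Wrochna [10]. Our algorithm combines Hall's theorem and submodular uncrossing with scaling and proximity arguments in the spirit of Jansen and Rohwedder [9] and Eisenbrand and Weismantel [6].

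Lower bounds of this kind have traditionally assumed the Exponential Time Hypothesis. Two preprints from October 2026 announce that it is false [5, 13], so we use the weaker SH of Stearns and Hunt [16], as advocated in [12]. None of our proofs relies on those preprints.

## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$ and $[t,t']=\{t,\dots,t'\}$. An instance has $r$ red and $b$ blue agents, where $n=r+b$ is divisible by the room size $s$. The *level* of a room is its number of red agents, and each agent has a weak order over $L=[0,s]$. (In [2], level $j$ is written as the fraction $j/s$.) A room of level $j$ has $w^R_j=j$ red seats and $w^B_j=s-j$ blue seats.

An *outcome* is a partition of the agents into rooms. The level of an agent is that of her room, and a level is *realized* if some room has it. "Prefers" always means "strictly prefers". Preferences are *strict* if there are no ties. They are *dichotomous* if each agent is indifferent among her *approved* levels and among the others, and prefers the former. An agent at an approved level is *happy*.

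The *context* of an agent is the number of red agents among her $s-1$ roommates. At level $j$, red agents have context $j-1$ and blue agents have context $j$. Preferences can therefore be given over the contexts $[0,s-1]$. An agent who takes the place of someone in another room inherits that agent's context.

We use the solution concepts of [2].

- A set of $s$ agents *blocks* an outcome if all its members prefer its level to their own. It *weakly blocks* if all weakly prefer it and one prefers it. An outcome is *(strongly) core stable* if no set (weakly) blocks it.
- Two agents in different rooms have an *exchange deviation* if each prefers the other's context. They have a *weak* one if one prefers and the other weakly prefers the other's context. An outcome is *(strongly) exchange stable* if there is no (weak) exchange deviation.
- An outcome is *(same-type) envy-free* if no agent prefers the context of an agent (of her own color) in another room.
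- An outcome is *Pareto optimal* if no outcome is weakly better for everyone and better for someone.

In constructions, an agent's *list* is the top of her strict order. Unlisted alternatives follow in a fixed order. We often use the following observation, which holds because at most $(s-1)r$ blue agents have a red roommate.

**(A)** *In every outcome, any group of at least $sr$ blue agents has at least $r$ members at level $0$.*

The *size* $N$ of a formula is its number of variables plus its number of clauses. We use SH in the following form (see [12]): for no $\varepsilon>0$ can 3-SAT be solved in time $2^{O(N^{1-\varepsilon})}$. By Tovey's linear reduction [18], we may assume that every clause has three distinct variables and every variable occurs in at most four clauses.

We also need an *exact form* of the formula, based on a standard gadget for Schaefer's 1-in-3-SAT [15]. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the triples $\{\neg\ell_1,v_1,v_2\}$, $\{v_2,\ell_2,v_3\}$, $\{v_3,v_4,\neg\ell_3\}$ with four fresh variables. Then add the pair $\{v,\neg v\}$ for every variable $v$. Call these $O(N)$ sets *equations*. The formula is satisfiable if and only if there is a *solution*, that is, a set of literals meeting every equation exactly once. Each variable occurs in at most four triples.

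## 3 (Strong) Core Stability

For core stability, each level can check logarithmically many constraints at once.

**Theorem 3.1.** *3-SAT reduces in polynomial time to deciding whether an instance with strict preferences and $s=O(N/\log N)$ has a core stable outcome.*

*Proof.* We first compress the exact form. Let $g=\lceil\sqrt N\rceil\ge2$. Split the equations into $O(\sqrt N)$ *blocks* of size at most $g$, each consisting only of pairs or only of triples, so that equations in one block share no variable. This can be done greedily, since a triple shares variables with at most nine other triples. For a subset $D$ of a block, let $S_D$ be the union of its equations.

We use Lindström's theorem [11], as stated in [10]. One can construct in polynomial time a $0/1$ matrix with $g$ columns and $O(g/\log g)$ rows that is injective on $\{0,1,2,3\}^g$. Thus each block $\beta$ has a family $\mathcal D_\beta$ of $O(g/\log g)$ subsets such that any vector in $\{0,1,2,3\}^\beta$ is determined by its sums over these subsets.

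A *test* is a pair $(S,u)$, and a set $Y$ *passes* it if $|Y\cap S|\le u$. For each $D\in\mathcal D_\beta$, create the test $(S_D,|D|)$ and one more test:

- $(S_{\beta\setminus D},|\beta\setminus D|)$ if $\beta$ is a block of pairs;
- $(\neg S_D,2|D|)$ if $\beta$ is a block of triples, where $\neg S_D$ consists of the negations of the literals in $S_D$.

This gives $O(N/\log N)$ tests. We claim that $Y$ is a solution if and only if it passes all tests and
$$|Y\cap S_\beta|=|\beta|\quad\text{for every block }\beta\text{ of pairs.}\tag{1}$$
A solution clearly has these properties. Conversely, for a block of pairs, (1) and the two tests give $|Y\cap S_D|=|D|$ for all $D\in\mathcal D_\beta$. The vector $(|Y\cap E|)_{E\in\beta}$ thus has the same sums as the all-ones vector, and so equals it. Hence $Y$ contains exactly one literal of each variable. For a block of triples we now have $|Y\cap S_D|+|Y\cap\neg S_D|=3|D|$. Both tests are therefore tight, and the same argument applies.

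**Construction:** Each literal is a red agent. Give the blocks $\beta$ of pairs distinct levels $H_\beta$, numbered consecutively from $3g+1$. For each such block, add $H_\beta-|\beta|$ red *reserve* agents, and add the test whose set is these agents and whose bound is $0$. Give all tests distinct levels, numbered consecutively above the $H_\beta$. Let $s$ be the next integer, so $s=O(N/\log N)$.

The red agents have the following lists over levels, each followed by level $1$.

- The literals in $S_\beta$ and the reserve agents of $\beta$ list $H_\beta$, and then the levels of all tests containing them.
- There are $s-1$ *observers*. The level $j$ of a test $(S,u)$ is listed by exactly $j-1-u$ of them. Every observer lists $s$ after her test levels.
- Three agents have lists $a_1: s\succ2\succ4$, $\ a_2:3\succ2$ and $a_3:4\succ3$. One further agent lists only $3$, and two list only $4$.

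For each $j\in[s-1]$, add $sr$ blue agents with list $j\succ0$. Add blue agents with top choice $0$ until $s$ divides $n$.

**Correctness:** ($\Rightarrow$) Let $Y$ be a solution. Put the literals of $Y$, and the two agents who list only $4$, at level $1$. For each block $\beta$ of pairs, its other literals and its reserve agents form a room of level $H_\beta$. Put $a_1$ and the observers at level $s$, and the three agents who list $3$ at level $3$. Fill the blue seats at level $j$ with agents whose top choice is $j$, and put all other blue agents at level $0$.

Nobody prefers level $0$, $1$, $2$, $3$ or $s$ to her own. Three red agents prefer level $4$, and $|\beta|<H_\beta$ red agents prefer $H_\beta$. The level $j$ of a test $(S,u)$ is preferred by $j-1-u+|Y\cap S|<j$ red agents. No red agent prefers any other level, so no set blocks.

($\Leftarrow$) Take a core stable outcome. By (A) and $r\ge s$, enough blue agents are available to block at any positive level. So for each $j\in[s]$, fewer than $j$ red agents prefer $j$ to their own level. Taking $j=1$ shows that each red agent is at level $1$ or at a level she lists.

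Suppose that $a_1$ is not at level $s$. Each $j\in\{2,3,4\}$ is listed by exactly $j$ red agents, and any two of these levels share an agent. So at most one of them is realized. If level $2$ is realized, the agents listing $3$ block. If level $3$ is realized, those listing $4$ block. Otherwise, those listing $2$ block. Hence $a_1$ is at level $s$, and so are all observers, since nobody else lists $s$.

A test level $j$ is listed by fewer than $j$ red agents other than observers, so it is not realized. Let $Y$ be the set of literals and reserve agents at level $1$. For a test $(S,u)$ with level $j$, stability gives $j-1-u+|Y\cap S|<j$. Thus $Y$ passes all tests, and in particular contains no reserve agent. So each level $H_\beta$ is realized. It is listed by $H_\beta+|\beta|<2H_\beta$ red agents, so it has exactly one room. This gives (1), and $Y$ is a solution. ∎

For strong core stability, a variant of the exact cover construction in [2] suffices.

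**Theorem 3.2.** *3-SAT reduces in polynomial time to deciding whether an instance with dichotomous preferences and $s=O(N)$ has a strongly core stable outcome.*

*Proof.* Number the literals of the exact form $1,\dots,m$. Let $e_t\in[5]$ be the number of equations containing literal $t$, and set $s=6m+6$. For each $t$, create $6t$ red agents who approve the levels $6t$ and $6t+e_t$. For each equation, create a red agent who approves $6t+e_t$ for all literals $t$ in it. Add at least $sr$ blue agents who are indifferent among all levels, so that $s$ divides $n$.

Every level $j$ approved by some red agent is approved by exactly $j$ red agents. If all red agents are happy, then the literals $t$ for which $6t+e_t$ is realized form a solution. Conversely, a solution $Y$ makes all red agents happy: realize $6t+e_t$ for $t\in Y$ and $6t$ for $t\notin Y$.

An outcome in which all red agents are happy is strongly core stable. If some red agent is unhappy, take a level $j$ that she approves. Its $j$ red approvers and any $s-j$ blue agents weakly block. ∎

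## 4 (Strong) Exchange Stability

In this section, all preferences are given over contexts.

### 4.1 Dichotomous Preferences

**Theorem 4.1.** *Every instance with dichotomous preferences has an exchange stable outcome, and one can be computed in polynomial time.*

*Proof.* We first construct an outcome with no exchange deviation between a red and a blue agent. If there is only one room, there is nothing to do. Otherwise, we form a room whose members cannot take part in such a deviation, however the other agents are arranged. We then remove this room and recurse.

As $n\ge2s$ and the colors are symmetric, we may assume that $b\ge s$. Let $R_c$ and $B_c$ count the red and blue agents who approve context $c$, and put $R_s=0$. Let $j\in[0,s]$ be the smallest index with $R_j\le j$. Then $R_c\ge c+1$ for all $c<j$, and in particular $r\ge j$.

*Case 1: $j\ge1$ and $B_{j-1}\ge s-j+1$.* Form a room of level $j-1$ from $s-j+1$ blue agents who approve $j-1$ and, if $j\ge2$, from $j-1$ red agents who approve $j-2$. All its members are happy, so none of them wants to move.

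*Case 2: $j=0$ or $B_{j-1}\le s-j$.* Form a room of level $j$ that contains all red agents who approve $j$ and, if $j\geq1$, all blue agents who approve $j-1$. They fit, and there are enough agents to fill the other seats. A red member has context $j-1$, which no blue outsider approves. A blue member has context $j$, which no red outsider approves. So no member finds a partner of the other color.

Once all rooms are formed, carry out exchange deviations between agents of the same color for as long as possible. Each swap makes two unhappy agents happy and changes no other agent's context, so at most $n/2$ swaps occur. The agents who are unhappy at the end have never moved. Hence no deviation between a red and a blue agent has been created. ∎

### 4.2 Strict Preferences

For strict preferences, exchange stability and strong exchange stability coincide. Indeed, if one agent gains from a swap, then the two contexts differ, so her partner is not indifferent.

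A swap involves a *pair* of levels. We use this to encode $\Theta(s^2)$ variables and clauses.

**Theorem 4.2.** *3-SAT reduces in polynomial time to deciding whether an instance with strict preferences and $s=O(\sqrt N)$ has a (strongly) exchange stable outcome. In particular, both problems are NP-complete.*

*Proof.* Membership in NP is clear. For the reduction, we first label the variables and clauses, as in greedy harmonious coloring. Put $g=\lceil\sqrt N\rceil$ and $K=g+9$.

A variable shares a clause with at most eight others. Color the variables greedily with nine colors and cut the color classes into pieces of size at most $g$. This gives at most $K$ labels $\gamma(v)$, with distinct labels within each clause.

Call two clauses adjacent if they contain variables with the same label. Each clause has at most $12g$ neighbors, so a greedy proper coloring gives $O(\sqrt N)$ labels $\delta(C)$. Clauses with the same label use disjoint sets of variable labels, so there are at most $K$ of them. By construction,
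$$(C,v)\mapsto(\delta(C),\gamma(v))\ \text{ is injective on the pairs with } v \text{ in } C.\tag{2}$$

**Construction:** Using consecutive even numbers greater than $K$, choose distinct levels $p(\delta,t)$ for each clause label $\delta$ and $t\in[3]$, and $q(\gamma,\tau)$ for each variable label $\gamma$ and $\tau\in\{0,1\}$. Let $P$ and $Q$ be these two sets of levels, and let $s=1+\max(P\cup Q)=O(\sqrt N)$. Write $P^-=\{\lambda-1:\lambda\in P\}$, and define $Q^-$ likewise. A set inside a list is ranked in decreasing order.

One red agent $a$ has the list $3\succ0$. Every other red agent ranks $1\succ0$ directly after the list given below.

- Agent $x$ lists $2\succ3$, and two further agents list only $3$.
- For each $\lambda\in P\cup Q$, one *anchor* lists only $\lambda-1$, and $\lambda-1$ *fillers* list $\lambda-1\succ5$.
- Let clause $C$ have variables $v_1,v_2,v_3$, and let $\tau_t$ be the value of $v_t$ that falsifies its literal. The *clause agent* $C$ lists
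$$p(\delta(C),1)\ \succ\ \{q(\gamma(v_t),\tau_t)-1:t\in[3]\}\ \succ\ \{p(\delta(C),t)-1:t\in[3]\}.$$
- The *variable agent* $v$ lists
$$q(\gamma(v),0)\ \succ\ \{p(\delta(C),t)-1: v\text{ is the }t\text{-th variable of }C\}\ \succ\ \{q(\gamma(v),\tau)-1:\tau\in\{0,1\}\}.$$
- Up to five *extra* agents list only $5$, so that the total number of clause, variable and extra agents is divisible by $6$.

Note that $r$ is even. There is one blue agent $y$ with list $1\succ0$. There are also three blue groups, each of at least $sr$ identical agents, with sizes chosen so that $s$ divides $n$:
$$G_P:\ Q^-\succ P\succ0,\qquad G_Q:\ P^-\succ Q\succ0,\qquad G_*:\ [2,s-1]\setminus(P\cup Q)\succ0.$$

**Correctness:** ($\Rightarrow$) Take a satisfying assignment, and form one room for each level in $P\cup Q$. Variable agent $v$ goes to level $q(\gamma(v),\tau)$, where $\tau$ is her value. Clause agent $C$ goes to level $p(\delta(C),t)$, where the $t$-th literal of $C$ is true. At most $K$ such agents go to each room. Complete its red seats with its anchor and fillers.

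The unused fillers are as many as the clause and variable agents. Together with the extra agents, they fill the red seats of some rooms of level $6$. The four red agents who list $3$ go to level $4$. Fill the blue seats at levels in $P$, $Q$ and $\{4,6\}$ from $G_P$, $G_Q$ and $G_*$, respectively. All other blue agents go to level $0$.

Nobody prefers context $0$ to her own, so agents at level $0$ take part in no deviation. All other blue agents have even contexts, and all red agents have odd contexts. Three cases remain.

*Two blue agents.* The positive even contexts listed by the three groups are disjoint. So the two agents would belong to the same group, and agents with identical preferences never deviate together.

*A red and a blue agent.* Context $2$ does not occur, so the red agent must be a clause or variable agent who wants her top choice. For a clause agent, that context is held by members of $G_P$, who rank $P^-$ below their own context. The case of a variable agent is symmetric.

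*Two red agents.* Only unused fillers, clause agents and variable agents prefer another odd context. No red agent prefers context $5$ to her own, which rules out the fillers. Two clause agents cannot deviate, as each prefers only larger elements of $P^-$. The same holds for two variable agents and $Q^-$.

Finally, suppose that $C$, at level $p(\delta(C),t)$, deviates with $v$, at level $q(\gamma(v),\tau)$. The list of $C$ shows that $\gamma(v)=\gamma(v_u)$ and $\tau=\tau_u$ for some $u\in[3]$. The list of $v$ shows that $v$ is the $t$-th variable of a clause $C'$ with $\delta(C')=\delta(C)$. By (2), $C'=C$ and $v=v_u$, so $u=t$. Then the $t$-th literal of $C$ is false, a contradiction.

($\Leftarrow$) Take an exchange stable outcome. We determine its structure in five steps.

1. *Every agent with context $c\ge2$ lists $c$.* Some blue group prefers $c$ to $0$, and by (A) it has a member at level $0$. An agent with context $c$ who prefers $0$ would deviate with this member.

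2. *No room has an odd level $j\ge3$.* By step 1, its $j$ red members would all list the even context $j-1$. Context $2$ is listed by one red agent, a context in $P\cup Q$ by at most $K$, and any other positive even context by none.

3. *No room has level $1$.* Since $r$ is even, step 2 implies that the number of such rooms is even. Suppose there are two. The red member of one of them is not $a$, so she prefers $1$ to $0$. The other room has a blue member different from $y$, who prefers $0$ to $1$. These two deviate.

4. *Agent $x$ has context $3$.* By steps 1 and 3, $y$ has context $0$, and $a$ has context $1$ or $3$. With context $1$, agent $a$ would deviate with $y$. So $a$ is at level $4$. Her room contains all four red agents who list $3$, including $x$.

5. *No room has level $2$.* By step 1, a blue member of such a room belongs to $G_*$, so she prefers $3$ to $2$. She would deviate with $x$.

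Thus every red agent has an odd context that is at least $3$ and is on her list. Because of the anchors, every level in $P\cup Q$ is realized. By step 1, the blue agents at levels in $P$ belong to $G_P$, and those at levels in $Q$ belong to $G_Q$.

A clause agent $C$ with a context in $Q^-$ would deviate with a blue agent at level $p(\delta(C),1)$. So $C$ is at level $p(\delta(C),t)$ for some $t$. Symmetrically, each variable agent $v$ is at level $q(\gamma(v),\tau)$ for some $\tau$, and we give $v$ the value $\tau$. If the $t$-th literal of $C$ were false, then $C$ and $v_t$ would each prefer the other's context. Hence the assignment is satisfying. ∎

## 5 Pareto Optimality

The construction of Theorem 3.2 also applies here.

**Theorem 5.1.** *3-SAT reduces in polynomial time to finding a Pareto optimal outcome of an instance with dichotomous preferences and $s=O(N)$.*

*Proof.* In that instance, the formula is satisfiable if and only if some outcome makes all red agents happy. The blue agents are indifferent, so in this case every Pareto optimal outcome makes all red agents happy. ∎

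Ties are essential for this hardness.

**Theorem 5.2.** *For strict preferences, a Pareto optimal outcome can be found in polynomial time.*

*Proof.* We use serial dictatorship. Each agent in turn receives her best level for which the assignment made so far extends to an outcome. The result is Pareto optimal: in a Pareto improvement, the first agent whose level changes could have received a better level.

It remains to test extendability. Assign agents only to levels with seats of their color. Let $m_j$ be the least number of rooms of level $j$ that can seat the agents assigned to $j$. An extension requires $\sum_j jm_j\le r$ and $\sum_j(s-j)m_j\le b$. These conditions also suffice, since we can fill the free seats of these rooms and group the remaining agents arbitrarily. ∎

## 6 Envy-Freeness

For envy-freeness, the room size need only depend on the number of variables. This gives a lower bound that is tight up to a constant factor in the exponent.

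**Theorem 6.1.** *Satisfiability of CNF formulas with $\nu$ variables reduces in polynomial time to deciding whether an instance with strict preferences and $s=8\nu+4$ has a (same-type) envy-free outcome. In particular, both problems are NP-complete.*

*Proof.* Membership in NP is clear.

**Construction:** Identify the literals with the levels $4,6,\dots,s/2$, and write $\bar\ell$ for the negation of $\ell$. After her list, a blue agent ranks level $0$. After her list, a red agent ranks level $s$, and then level $2$ if she has not listed it. There are two red and $s-2$ blue *guards*, who list only level $2$. All other agents come in *bundles* of $s$ identical agents.

- For each literal $\ell$, there are $\ell$ red bundles and $s-\ell-2$ blue bundles that list only $\ell$. One more blue bundle lists $\ell\succ\bar\ell$.
- For each clause and each $i\in[s^2/4]$, there is one red and one blue bundle. The red bundle lists the literals $\ell$ of the clause with $\ell^2\ge i$, and the blue bundle lists those with $\ell(s-\ell)\ge i$. Both lists are in decreasing order. The red bundle with $i=1$ then lists level $2$.
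- One red bundle and $r$ blue bundles have empty lists.

Suppose that the agents choose their favorite levels from a set $U\supseteq\{0,s\}$. Both $\ell^2$ and $\ell(s-\ell)$ increase on $[0,s/2]$. So if $\ell$ is the largest literal of a clause that lies in $U$, this clause sends exactly $\ell^2$ red and $\ell(s-\ell)$ blue bundles to $\ell$. Its other bundles choose $s$ or $0$. Hence, for each literal $\ell\in U$, there is an integer $c\ge1$ such that $\ell$ is chosen by
$$c\ell\ \text{ red bundles}\quad\text{and}\quad
\begin{cases}c(s-\ell)\ \text{ blue bundles}&\text{if }\bar\ell\notin U,\\ c(s-\ell)-1\ \text{ blue bundles}&\text{if }\bar\ell\in U.\end{cases}\tag{3}$$

**Correctness:** ($\Rightarrow$) Given a satisfying assignment, let $U$ consist of $0$, $2$, $s$ and the true literals. Let every agent choose her favorite level in $U$. Only the guards choose $2$. Whole bundles choose $0$ and $s$, and by (3) the agents who choose a literal fill complete rooms. So we obtain an outcome.

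Taking the place of an agent of one's own color gives a level in $U$, which is no improvement. Taking the place of an agent of the other color gives an odd level, which is worse. Thus the outcome is envy-free.

($\Leftarrow$) In a same-type envy-free outcome, every agent is at her favorite realized level among those with a seat of her color. Level $0$ is realized by (A), so every blue agent is at level $0$ or at a level she lists.

If level $2$ were not realized, level $0$ would hold whole bundles and $s-2$ guards. This number is not divisible by $s$. So level $2$ is realized. As only $s-2$ blue agents list it, it has exactly one room, which the guards fill.

No other red agent can therefore have $2$ as her favorite realized level. Applied to the red bundle with the empty list, this shows that $s$ is realized. Applied to the first red bundle of a clause, it shows that the clause contains a realized literal. By (3), a literal and its negation are never both realized, since the colors would not be in the ratio $\ell:(s-\ell)$. Making all realized literals true satisfies the formula. ∎

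**Corollary 6.2.** *Unless FPT = W[1], neither problem can be solved in time $2^{s/\iota(s)}n^{O(1)}$ for any computable, nondecreasing and unbounded function $\iota$, even for strict preferences.*

*Proof.* We use the known link between CNF satisfiability and W[1] (see [4]). Consider $k$-Clique on a graph with $M$ vertices, where $M$ is a power of two. Encode $k$ vertices by $k\log_2M$ variables, and forbid equal or nonadjacent pairs by $O(k^2M^2)$ clauses. By Theorem 6.1, the assumed algorithm decides this formula in polynomial time whenever $\iota(\log_2M)\ge k$. Otherwise, $M$ is bounded by a computable function of $k$. ∎

## 7 Parameterized Analysis

We reduce all our problems to one task: finding an outcome in which few agents are at unwelcome levels. Running times count operations on $O(\log n)$-bit words.

### 7.1 Outcomes Under Budget Constraints

The *profile* of an outcome is the vector $z$, where $z_j$ is the number of rooms of level $j$. Its *pattern* is the vector $(\min\{z_j,2\})_{j\in L}$.

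Suppose that each agent $i$ has a set $A_i\subseteq L$ of allowed levels. For a color $\kappa\in\{R,B\}$ and $X\subseteq L$, define
$$f^\kappa(X)=|\{i\text{ of color }\kappa:A_i\subseteq X\}|,\qquad h^\kappa_z(X)=\sum_{j\in X}w^\kappa_jz_j-f^\kappa(X).$$
By Hall's theorem, an outcome with profile $z$ that uses only allowed levels exists if and only if
$$h^\kappa_z(X)\ge0\ \text{ for all }X\subseteq L\quad\text{and}\quad h^\kappa_z(L)=0,\qquad\text{for both colors }\kappa.\tag{4}$$
Each $f^\kappa$ is supermodular, being a sum of indicator functions of conditions $A_i\subseteq X$.

There are exponentially many inequalities in (4). The key observation is that the nearly tight ones are described by a single chain of sets. We write $x(X)=\sum_{j\in X}x_j$.

**Lemma 7.1.** *Let $|L|=d$, let $f:2^L\to\mathbb Z$ be supermodular, and let $q,M,T$ be positive integers. Consider the vectors $x\in q\mathbb Z^L$ for which $h_x(X):=x(X)-f(X)\ge-M$ for all $X\subseteq L$. They give rise to at most*
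$$(d+1)^d\left(\frac{d^2(M+T)}{q}+1\right)^d$$
*different functions $\min\{h_x,T\}$.*

*Proof.* Fix such an $x$. The function $g=h_x+M$ is nonnegative and submodular, so both $g(X\cup Y)$ and $g(X\cap Y)$ are at most $g(X)+g(Y)$. Let $\mathcal F=\{X:h_x(X)<T\}$.

For $j\in\bigcup\mathcal F$, let $K_j$ be the intersection of all members of $\mathcal F$ containing $j$. It is already the intersection of at most $d$ of them, so $g(K_j)\le d(M+T)$. Group the elements of $\bigcup\mathcal F$ into classes with equal $K_j$, and order the classes $Y_1,\dots,Y_p$ by nondecreasing $|K_j|$. Every member of $\mathcal F$ is a union of classes.

If $j'\in K_j$, then $K_{j'}\subseteq K_j$, so $j'$ lies in the class of $j$ or in an earlier one. Therefore $X_a:=Y_1\cup\dots\cup Y_a$ equals $\bigcup_{j\in X_a}K_j$, and $0\le g(X_a)\le d^2(M+T)$. Given $X_a$, the number $x(X_a)$ is thus a multiple of $q$ in a fixed interval of length $d^2(M+T)$.

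Record the ordered classes and the numbers $x(X_1),\dots,x(X_p)$. The stated expression bounds the number of possible records. A record determines $h_x$ on every union of classes. Any other set lies outside $\mathcal F$, so $\min\{h_x,T\}$ equals $T$ there. Hence the record determines $\min\{h_x,T\}$. ∎

A *counter* consists of a color, a set of pairs (agent of that color, level), and a *budget* in $[0,s]$. An outcome *respects* the counter if the number of agents $i$ for whom $(i,\text{level of }i)$ is in the set does not exceed the budget. Allowed sets can be expressed by one counter of budget $0$ per color.

**Theorem 7.2.** *Given $O(s)$ counters and, optionally, a pattern, we can find an outcome that respects the counters and has that pattern, or report that none exists, in time $2^{O(s\log s)}n$.*

*Proof.* Call the desired outcomes *feasible*. Let $T=O(s^2)$ be one more than the sum of the budgets. A level is *free* for an agent if placing her there affects no counter. Let $A_i$ be the set of free levels of agent $i$, and define $f^\kappa$ and $h^\kappa_z$ from these sets. In a feasible outcome, fewer than $T$ agents are at non-free levels.

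The *signature* of $z\in\mathbb Z_{\ge0}^L$ consists of its pattern and the two functions $\min\{h^R_z,T\}$ and $\min\{h^B_z,T\}$. Two vectors with equal signatures still have equal signatures after the same nonnegative vector is added to both.

*Step 1: listing signatures.* Call $z\in[0,n]^L$ *relevant* if $h^R_z,h^B_z\ge-T$ everywhere. We compute a set $Z_0$ of $2^{O(s\log s)}$ vectors in which the signature of every relevant vector occurs.

Start with $Z_{t_0}=\{0\}$, where $t_0=\lfloor\log_2n\rfloor+1$. To obtain $Z_t$ from $Z_{t+1}$, form all vectors $u+2^te$ with $u\in Z_{t+1}$ and $e\in\{0,1\}^L$. Discard those for which $h^R$ or $h^B$ takes a value below $-M_t$, where $M_t=T+s^22^t$. Among the rest, keep one vector per signature.

For relevant $z$, let $z^{(t)}$ be obtained by rounding each coordinate down to a multiple of $2^t$. Rounding lowers each value of $h^\kappa$ by at most $s^22^t$, so $h^\kappa_{z^{(t)}}\ge-M_t$. Also, $z^{(t)}=z^{(t+1)}+2^te$ for some $e\in\{0,1\}^L$. By induction, $Z_t$ contains a vector with the signature of $z^{(t)}$.

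All coordinates in $Z_t$ are multiples of $2^t$, and $(M_t+T)/2^t=O(s^2)$. Apply Lemma 7.1 to each color, with $x_j=w^\kappa_ju_j$ for $u\in Z_t$ and $q=2^t$. As there are $3^{s+1}$ patterns, we get $|Z_t|\le2^{O(s\log s)}$. Computing the $f^\kappa$ takes time $2^{O(s)}n$, and all stages together take time $2^{O(s\log s)}\log n$.

*Step 2: signatures preserve feasibility.* Let $\pi$ be a feasible outcome with profile $z$. For each agent at a non-free level, replace $A_i$ by the singleton containing her level in $\pi$. This changes every value of $f^\kappa$ by less than $T$, and $z$ satisfies (4) for the new sets. Hence $z$ is relevant, and some $z'\in Z_0$ has the same signature.

We claim that $z'$ also satisfies (4) for the new sets. If $h^\kappa_z(X)<T$, then $z$ and $z'$ have equally many seats of color $\kappa$ in $X$. This case includes $X=L$. Otherwise $h^\kappa_{z'}(X)\ge T$, which absorbs the change in $f^\kappa(X)$.

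So some outcome with profile $z'$ keeps the non-free agents of $\pi$ at their levels and places all others at free levels. This outcome is feasible.

*Step 3: testing a profile.* Consider $z\in Z_0$ with an acceptable pattern and $h^R_z(L)=h^B_z(L)=0$. The colors can now be treated separately. For color $\kappa$, we seek an assignment $\varphi$ of agents to levels that respects the counters and puts exactly $w^\kappa_jz_j$ agents at each level $j$.

First compute an assignment $\varphi_0$ with these loads that minimizes the number of agents at non-free levels. This is a maximum bipartite matching problem. After grouping agents by $A_i$, it is solved by at most $n$ augmentations, each taking time $2^{O(s)}$.

Suppose that $\varphi$ exists. Then $\varphi_0$ has fewer than $T$ non-free agents. Draw an arc from $\varphi_0(i)$ to $\varphi(i)$ for each agent $i$ on whom they differ. Every level has equal in- and outdegree, so the arcs decompose into simple cycles. If all agents of a cycle are free under $\varphi_0$, reset $\varphi$ to $\varphi_0$ on that cycle. This preserves the loads and increases no counter. Fewer than $T$ cycles remain, so each level is entered by fewer than $T$ agents and left by fewer than $T$ agents.

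We find such a $\varphi$ by dynamic programming over the agents, in any order. A state stores the current counter values. It also stores, for each level, the difference between the numbers of agents assigned there so far by $\varphi$ and by $\varphi_0$. These differences stay in $[-T,T]$ and must all be zero at the end. There are $(s+1)^{O(s)}(2T+1)^{s+1}=2^{O(s\log s)}$ states per agent. Testing every $z\in Z_0$ gives the claimed running time. ∎

### 7.2 Applications

We begin with core stability, where counters express the constraints directly.

**Theorem 7.3.** *A core stable outcome can be found, if one exists, in time $2^{O(s\log s)}n$.*

*Proof.* No set of level $j$ blocks if and only if, for some color $\kappa$, fewer than $w^\kappa_j$ agents of that color prefer $j$ to their own level. Guess such a color for each $j$. This gives $s+1$ counters with budgets $w^\kappa_j-1$, and Theorem 7.2 applies to each of the at most $2^{s+1}$ guesses. ∎

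For exchange stability, counters handle the exception that roommates cannot swap.

**Theorem 7.4.** *A (strongly) exchange stable outcome can be found, if one exists, in time $2^{O(s^2)}n$.*

*Proof.* A *position* is a pair $(\kappa,j)$ with $w^\kappa_j\ge1$. There are $2s$ positions, and each determines a context. The *attitude* of an agent at position $\alpha$ toward position $\alpha'$ is $1$, $0$ or $-1$, according as she finds the context of $\alpha'$ better than, as good as, or worse than that of $\alpha$.

Two attitudes *clash* if their sum is $2$; for strong exchange stability, they clash if their sum is at least $1$. Two agents in different rooms violate stability exactly when their attitudes toward each other's positions clash. This never happens for agents at the same position.

Guess a value $m(\alpha,\alpha')\in\{-1,0,1\}$ for each ordered pair of distinct positions. Reject the guess if $m(\alpha,\alpha')$ and $m(\alpha',\alpha)$ clash for two positions of different levels. Otherwise, impose two kinds of constraints.

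1. An agent is allowed at $\alpha$ only if her attitude toward each other position $\alpha'$ is at most $m(\alpha,\alpha')$.
2. Let $\alpha=(\kappa,j)$, and let $\alpha'$ be the other position of level $j$, if there is one. An agent at $\alpha$ is *critical* if her attitude toward $\alpha'$ clashes with $m(\alpha',\alpha)$. There may be at most $w^\kappa_j$ critical agents at $\alpha$.

These are $O(s)$ counters, so we can apply Theorem 7.2 to each of the $2^{O(s^2)}$ guesses.

Suppose it returns an outcome. Rearrange the agents within each level so that all critical agents of that level share a room, which the second constraint permits. Agents of different levels do not clash. Clashing agents of the same level are both critical, and hence roommates. So the outcome is stable.

Conversely, take a stable outcome. Let $m(\alpha,\alpha')$ be the largest attitude toward $\alpha'$ among the agents at $\alpha$, or $-1$ if there are none. This guess is not rejected, and the first constraint holds. If there are critical agents at $\alpha$, they all clash with one agent at $\alpha'$ who attains $m(\alpha',\alpha)$. By stability they are all in her room, so the second constraint holds too. ∎

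The remaining solution concepts need only allowed sets and patterns.

**Theorem 7.5.** *A strongly core stable, an envy-free, or a same-type envy-free outcome can be found, if one exists, in time $2^{O(s\log s)}n$. For strict preferences, time $2^{O(s)}n$ suffices.*

*Proof.* Guess the pattern. For an agent at a given level, the pattern determines which positions occur in other rooms, and hence whether she is envious. So both kinds of envy-freeness amount to allowed sets, and Theorem 7.2 applies.

A strongly core stable outcome is same-type envy-free. Otherwise, an envious agent and the roommates of the agent she envies would weakly block. So allow each agent only her best realized levels among those with a seat of her color, and apply Theorem 7.2. Every agent is indifferent between any two outcomes that obey these allowed sets, so all such outcomes have the same weakly blocking sets. It therefore suffices to test the outcome found, by counting the agents who (weakly) prefer each level.

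In all three cases, each agent must be at a best realized level with a seat of her color. For strict preferences, the pattern thus determines the level of every agent, and counting replaces Theorem 7.2. ∎

**Theorem 7.6.** *In time $2^{O(s\log s)}n^2$, we can find a Pareto optimal outcome, and we can decide whether a given outcome is Pareto optimal.*

*Proof.* To test an outcome, try each agent $i$ in turn. Allow $i$ only the levels she prefers to her own, and allow every other agent the levels she weakly prefers to her own. A Pareto improvement exists if and only if one of these $n$ calls to Theorem 7.2 succeeds.

To find a Pareto optimal outcome, start with all levels allowed. Restrict each agent in turn to her best indifference class for which an outcome still exists. This takes at most $n(s+1)$ calls. The final outcome is lexicographically best for the chosen order of agents, so it is Pareto optimal. ∎

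This completes the proof of Theorem 1.1.

**Remark 7.7.** With only allowed sets and a pattern, (4) is an integer program with $s+1$ variables and $O(2^s)$ constraints. The randomized algorithm of Reis and Rothvoss [14] solves integer programs with $d$ variables in time $(\log 2d)^{O(d)}$ times a polynomial in their encoding length. It therefore solves the problems of Theorems 7.5 and 7.6 in randomized time $2^{O(s\log\log s)}n^{O(1)}$.

## 8 Conclusions And Future Directions

Under SH, the best possible dependence on the room size is $2^{s^{2\pm o(1)}}$ for (strong) exchange stability and $2^{s^{1\pm o(1)}}$ for the other problems in Table 1.

Our lower bounds under SH do not rule out saving logarithmic factors in the exponents. However, an algorithm with running time $2^{o(s^2)}n^{O(1)}$ for exchange stability, or $2^{o(s\log s)}n^{O(1)}$ for core stability, would itself solve 3-SAT in time $2^{o(N)}$. A $2^{O(s)}n^{O(1)}$ algorithm for core stability would give time $2^{O(N/\log N)}$, beyond the bound $2^{O(N/\sqrt{\log N})}$ reported in [17].

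It remains open whether strong core stability, envy-freeness and Pareto optimality admit $2^{O(s)}n^{O(1)}$ algorithms when ties are allowed. It would also be interesting to obtain similar bounds for more than two colors and for the marriage variant of [2].

## References

[1] C. Ballester. NP-completeness in hedonic games. *Games and Economic Behavior* 49, 2004.

[2] N. Boehmer and E. Elkind. Stable roommate problem with diversity preferences. IJCAI 2020. Full version: arXiv:2004.14640.

[3] R. Bredereck, E. Elkind and A. Igarashi. Hedonic diversity games. AAMAS 2019.

[4] J. Chen, B. Chor, M. Fellows, X. Huang, D. Juedes, I. Kanj and G. Xia. Tight lower bounds for certain parameterized NP-hard problems. *Information and Computation* 201, 2005.

[5] Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

[6] F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms* 16, 2020.

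[7] R. Ganian, T. Hamm, D. Knop, Š. Schierreich and O. Suchý. Hedonic diversity games: A complexity picture with more than two colors. arXiv:2202.09210.

[8] S. Ge and T. Itoh. Popularity on the roommate diversity problem. arXiv:2210.07911.

[9] K. Jansen and L. Rohwedder. On integer programming, discrepancy, and convolution. *Mathematics of Operations Research* 48, 2023.

[10] D. Knop, M. Pilipczuk and M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. STACS 2019. arXiv:1811.01296.

[11] B. Lindström. On a combinatorial problem in number theory. *Canadian Mathematical Bulletin* 8, 1965.

[12] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.

[13] OpenAI. The exponential time hypothesis is false. Preprint, October 2026.

[14] V. Reis and T. Rothvoss. The subspace flatness conjecture and faster integer programming. FOCS 2023. arXiv:2303.14605.

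[15] T. J. Schaefer. The complexity of satisfiability problems. STOC 1978.

[16] R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. *Mathematical Systems Theory* 23, 1990.

[17] C. Strassle and B. Subercaseaux. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832.

[18] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8, 1984.
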